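\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\kl}{kl}

\title{\bf Matching the Oracle in Distribution Estimation\\ under the Infinity Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely a data-dependent bound on the $\ell_\infty$ error of the empirical distribution can approach the exact $(1-\delta)$-quantile $Q$ of that error. For every sample size $n$ and every $\delta\le1/4$, we construct a bound that is valid for all discrete distributions and exceeds $Q$ by at most a constant times $\min\{Q,\log(n)/n\}+\log(1/\delta)/n$. We prove that this excess cannot be reduced. Earlier bounds lose a constant factor in the main term and always pay $\log(n)/n$. We also show, at every distribution, that no other estimator admits a confidence radius of smaller order. This yields a finite-sample, local minimax form of a conjecture of Kontorovich and Painsky.
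\end{abstract}

\section{Introduction}

Let $p$ be an unknown distribution on $\N=\{1,2,\ldots\}$, and let $\hat p$ be its maximum likelihood estimator (MLE) from $n$ independent draws. We ask how small a bound on $\nrm{p-\hat p}_\infty$ can be, if it must be computed from the sample and must hold with probability $1-\delta$ whatever $p$ is.

We start from the main theorem of \citet{KP}. With $p$ sorted in non-increasing order, put $v_i=p_i(1-p_i)$, $v^*=\max_iv_i$ and $V^*=\sup_iv_i\log(i+1)$. For $n\ge81$, with probability at least $1-\delta-81/n$,
\begin{equation}\label{eq:KP}
\nrm{p-\hat p}_\infty\le2\sqrt{\frac{V^*}n+\frac{v^*}n\log\frac2\delta}+\frac4{3n}\log\frac{2(n+1)}\delta+\frac{\log n}n .
\end{equation}
They conjectured a version in terms of the plug-in quantities $\hat V^*,\hat v^*$. It was recently given by \citet[Theorem 2.2]{CKL}: with probability at least $1-2\delta-162/n$,
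\begin{equation}\label{eq:CKL}
\nrm{p-\hat p}_\infty\lesssim\sqrt{\frac{\hat V^*}n+\frac{\hat v^*}n\log\frac1\delta}+\frac1n\log\frac n\delta ,
\end{equation}
where $\lesssim$ hides an absolute constant.

An oracle who knew $p$ would report the exact $(1-\delta)$-quantile $Q_\delta(p)$ of the error. The bounds above fall short of it in three ways. Their main terms are too large by a constant factor, they charge $\log(n)/n$ even when the error is of order $1/n$, and their failure probability is never below $1/n$. Ideally, one would like a valid empirical bound $T_\delta$ with
\begin{equation}\label{eq:ideal}
T_\delta\stackrel{?}{\le}Q_\delta(p)+O\Big(\frac1n\log\frac1\delta\Big).
\end{equation}
This turns out to be impossible, and we find exactly what must be added to it.

\paragraph{Our contributions.}
Our main result, Theorem~\ref{thm:main}, is an empirical bound $T_\delta$ such that, with probability at least $1-\delta$,
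\begin{equation}\label{eq:main}
\nrm{p-\hat p}_\infty\le T_\delta\le Q_\delta(p)+C\left(\min\Big\{Q_\delta(p),\frac{\log n}n\Big\}+\frac1n\log\frac1\delta\right).
\end{equation}
The coefficient of the main term is $1$, and there is no assumption on $p$ or $n$. Theorem~\ref{thm:regret} shows that the remainder is optimal. On the way, Theorem~\ref{thm:oracle} gives the order of $Q_\delta(p)$, Theorem~\ref{thm:emp} removes both the $\log n$ and the $162/n$ from \eqref{eq:CKL}, and Theorem~\ref{thm:boot} shows that the bootstrap estimates $Q_\delta(p)$ to within $O(\log(n/\delta)/n)$. Finally, Theorem~\ref{thm:any} shows that replacing the MLE by another estimator gains at most a constant factor, at every $p$.

\section{Definitions and Problem Statement}

Let $X^n=(X_1,\ldots,X_n)$ be drawn independently from $p$, whose support may be infinite. Let $N_i$ be the number of appearances of symbol $i$, so that $\hat p_i=N_i/n$. A statistic $T=T(X^n)$ is \emph{valid at level $\delta$} if
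\[
\P_p\big(\nrm{p-\hat p}_\infty\le T\big)\ge1-\delta\qquad\text{for every }p .
\]
The \emph{oracle bound} is
\[
Q_\delta(p)=\min\big\{s\ge0:\ \P_p(\nrm{p-\hat p}_\infty>s)\le\delta\big\}.
\]
Every non-random bound that holds under $p$ with probability $1-\delta$ is at least $Q_\delta(p)$. We seek a valid $T$ that exceeds $Q_\delta(p)$ by as little as possible.

Logarithms are natural. The letters $c,C$ denote positive absolute constants, which may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Relative entropy is denoted by $D(\cdot\|\cdot)$, and its binary version by $\kl(\cdot\|\cdot)$.

\section{Related Work}

The closest results are \eqref{eq:KP} and \eqref{eq:CKL}. Statement numbers in \citet{KP} refer to the arXiv version. That paper gives an asymptotic lower bound of order $\sqrt{V^*/n}$ for the MLE, conjectures it for all estimators, and leaves the dependence on $\delta$ open. \citet{CKL} give a minimax lower bound of order $\sqrt{V/n}$ over the class $\{p:V^*(p)\le V\}$. Theorem~\ref{thm:any} instead concerns a small neighborhood of any given $p$.

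For independent binomials, the maximal deviation was studied by \citet{CK} and characterized up to constants by \citet{BV}, who also give high-probability bounds. \citet{CKL} carry the bounds in expectation over to the multinomial. Theorem~\ref{thm:oracle} is the multinomial quantile counterpart of these results. It follows the approach of \citet{BV}, and serves here mainly as a tool. Theorem~\ref{thm:emp} uses the familiar method of empirical Rademacher averages \citep{BBM}, which \citet{CKW} applied to distribution estimation in $\ell_1$.

The bootstrap for high-dimensional maxima has a large literature. \citet{CCK} bound its error in Kolmogorov distance under non-degenerate variances, and \citet{LLM} treat multinomial data under a variance decay condition. The idea of adding a remainder to a resampled quantile to obtain exact coverage appears in \citet{ABR}. Theorem~\ref{thm:boot} controls the quantile itself, uniformly over all discrete distributions and all $\delta\le1/4$.

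Lower bounds for confidence sets are classically derived from testing problems \citep{Low}. \citet{KCG} determined the local minimax rate for testing a multinomial in the sup norm at a fixed error level. Our Lemma~\ref{lem:test} is a lower bound of the same kind, with the dependence on $\delta$ made explicit.

\section{Main Results}

We begin with the order of the oracle bound.

\paragraph{Notation.}
Let $v_i$ and $\hat v_i$ be the values of $t(1-t)$ at the $i$th largest mass of $p$ and of $\hat p$, respectively, and let $\hat v^*=\hat v_1$. Define
\[
\psi(\lambda,x)=\frac x{\log(1+\sqrt{x/\lambda})},\qquad
R_\delta(p)=\frac1n\sup_{i\in\N}\psi\Big(nv_i,\log\frac{i+1}\delta\Big),
\]
with $\psi(0,x)=0$. The function $\psi$ is close to $\sqrt{\lambda x}$ when $x\ll\lambda$, and to $2x/\log(x/\lambda)$ when $x\gg\lambda$.

\begin{theorem}\label{thm:oracle}
For all $p$, $n\ge1$ and $\delta\in(0,1)$, we have $Q_\delta(p)\le3R_\delta(p)$. If $\delta\le1/4$, then
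\[
Q_\delta(p)\asymp\min\{1,R_\delta(p)\},
\]
unless $\nrm p_\infty^n\ge1-\delta$, in which case $Q_\delta(p)=1-\nrm p_\infty$.
\end{theorem}

The proof appears in Section~\ref{pf:oracle}. Next is an empirical bound in closed form.

\begin{theorem}\label{thm:emp}
For $n\ge1$ and $\delta\in(0,1)$, let $U_\delta$ be the smaller of $1$ and
\[
100\left(\max_{i\in\N}\min\bigg\{\hat v_i,\sqrt{\frac{\hat v_i\log(i+1)}n}\bigg\}+\sqrt{\frac{\hat v^*}n\log\frac4\delta}+\frac1n\log\frac4\delta\right).
\]
Then $U_\delta$ is valid at level $\delta$. If $\delta\le1/4$, then for every $p$ and every sample,
\begin{equation}\label{eq:Uupper}
U_\delta\lesssim\nrm{p-\hat p}_\infty+Q_\delta(p)+\frac1n\log\frac1\delta .
\end{equation}
\end{theorem}

The maximum in the definition is at most $\sqrt{\hat V^*/n}$. Hence \eqref{eq:CKL} holds with probability $1-\delta$ and with $\log(4/\delta)$ in place of $\log(n/\delta)$. The proof is given in Section~\ref{pf:emp}.

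To remove the constant factor, we use the bootstrap quantile $Q_\delta(\hat p)$, which is a function of the sample.

\begin{theorem}\label{thm:boot}
There is an absolute constant $C_0$ such that for all $p$, $n\ge1$ and $\delta\in(0,1/4]$, with probability at least $1-\delta/(6n)$,
\[
|Q_\delta(\hat p)-Q_\delta(p)|\le\frac{C_0}n\log\frac n\delta .
\]
\end{theorem}

The proof is given in Section~\ref{pf:boot}. It relies on a Gaussian coupling of those symbols that are heavy enough to affect the maximum. Our final bound uses the bootstrap when the error is large, and $U$ when it is small.

\begin{theorem}\label{thm:main}
There are absolute constants $C_1,C$ with the following property. For $n\ge1$ and $\delta\in(0,1/4]$, let
\[
T_\delta=\begin{cases}
Q_\delta(\hat p)+\frac{C_1}n\log\frac n\delta&\text{if }Q_\delta(\hat p)\ge\frac{2C_0}n\log\frac n\delta,\\[2pt]
U_{\delta/4}&\text{otherwise.}
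\end{cases}
\]
Then for every $p$, with probability at least $1-\delta$, both inequalities in \eqref{eq:main} hold.
\end{theorem}

In particular, $T_\delta\le(1+o(1))Q_\delta(p)$ whenever $nQ_\delta(p)/\log(n/\delta)\to\infty$, even if $p$ and $\delta$ vary with $n$. The proof is in Section~\ref{pf:main}.

\paragraph{Optimality.}
The remainder in \eqref{eq:main} has the right order on each class $\{p:Q_\delta(p)\le s\}$.

\begin{theorem}\label{thm:regret}
Let $n\ge1$, $\delta\in(0,1/4]$ and $s\ge0$. For every $T$ valid at level $\delta$, there is a $p$ with $Q_\delta(p)\le s$ such that, with probability at least $1/2$,
\[
T\ge Q_\delta(p)+c\min\left\{1,\ \min\Big\{s,\frac{\log n}n\Big\}+\frac1n\log\frac1\delta\right\}.
\]
\end{theorem}

Thus \eqref{eq:ideal} is false. Moreover, no valid bound is within a factor $1+o(1)$ of the oracle throughout the range $1\ll nQ_\delta(p)\lesssim\log n$. The proof, in Section~\ref{pf:regret}, hides a group of symbols with large errors behind two groups with smaller errors.

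We now allow an arbitrary estimator $\tilde p$. Put
\[
\rho=\rho_\delta(p)=\min\Big\{1,\ R_\delta(p)+\frac1n\log\frac1\delta\Big\}.
\]
Let $\mathcal N(p)$ consist of the distributions obtained from $p$ by raising one mass by an amount in $[0,\rho]$ and scaling down the others proportionally.

\begin{theorem}\label{thm:any}
Let $n\ge1$ and $\delta\in(0,1/4]$. For every $p$ and every estimator $\tilde p$, the following hold.
\begin{enumerate}
\item If a statistic $T$ satisfies $\P_{p'}(\nrm{p'-\tilde p}_\infty\le T)\ge1-\delta$ for all $p'\in\mathcal N(p)$, then $\P_p(T\ge c\rho)\ge1/4$.
\item Some $p'\in\mathcal N(p)$ has $\P_{p'}(\nrm{p'-\tilde p}_\infty\ge c\rho)>\delta$, whereas $Q_\delta(p')\le C\rho$ for all $p'\in\mathcal N(p)$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf:any}. By Theorems~\ref{thm:oracle} and~\ref{thm:main}, $\min\{1,T_\delta\}\lesssim\rho$ with probability $1-\delta$. So $\rho$ is the order of the smallest confidence radius at each $p$, even for procedures designed with that $p$ in mind.

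\begin{remark}
\citet{KP} conjecture that their lower bound $c\sqrt{V^*(p)/n}$ holds for all estimators. A neighborhood is needed to make sense of this, because the constant estimator $\tilde p=p$ has no error at $p$. Since $\rho\ge\sqrt{V^*(p)/n}$, part (ii) with $\delta=1/4$ gives, for every $p$ and every $n$,
\[
\inf_{\tilde p}\sup_{p'\in\mathcal N(p)}\E_{p'}\nrm{p'-\tilde p}_\infty\ge c\sqrt{V^*(p)/n}.
\]
\end{remark}

\begin{remark}
Remark 4.1 of \citet{KP} suggests that the $\log(n)/n$ term might be lowered by an iterated logarithm. The total remainder in \eqref{eq:KP} cannot be made $o(\log(n)/n)$, for any estimator and any constant in front of the square root. Indeed, take $\delta=1/4$ and $p$ uniform on $\lceil Kn/\log n\rceil$ symbols. As $n\to\infty$, we have $n\rho\sim\log n/\log(1+\sqrt K)$, while $\sqrt{nV^*(p')}\le(1+o(1))\log n/\sqrt K$ on $\mathcal N(p)$. Now apply part (ii) with $K$ a large constant. \citet[Theorem 2]{BV} found a similar obstruction for product measures.
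\end{remark}

\section{Application to Inference of Frequent Events}

Suppose we report the most frequent symbols in the sample, or any other set of symbols chosen after seeing the data. By Theorem~\ref{thm:main}, the intervals $\hat p_j\pm T_\delta$ cover all the selected masses with probability at least $1-\delta$.

Three cases with fixed $\delta$ show the gain. If $p$ is uniform on at least $n^2$ symbols, the half-width is $O(1/n)$. If $p$ is uniform on $n$ symbols, it is $O(\log n/(n\log\log n))$. In both cases, \eqref{eq:KP} and \eqref{eq:CKL} are at least of order $\log(n)/n$. If $p$ is fixed and is not a point mass, the half-width is at most $Q_\delta(p)(1+O(\log(n)/\sqrt n))$.

\section{Discussion and Conclusions}

The cost of not knowing $p$, when bounding the $\ell_\infty$ error of the MLE, is the remainder in \eqref{eq:main}. Three limitations remain. First, we have not optimized the constant in Theorem~\ref{thm:emp} or evaluated $C_0$ and $C_1$, and we make no claim about numerical performance at moderate $n$. Second, Theorem~\ref{thm:regret} concerns the worst $p$ with $Q_\delta(p)\le s$, so a smaller remainder may be possible at particular distributions. Third, for estimators other than the MLE, Theorem~\ref{thm:any} is sharp only up to constant factors.

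\section{Proofs}

We work with counts and write
\[
Z=n\nrm{p-\hat p}_\infty,\quad q_\delta=nQ_\delta,\quad r_\delta=nR_\delta,\quad\sigma^2=nv^*,
\]
\[
\ell=\log\frac1\delta,\quad L=\log\frac n\delta,\quad L_i=\log\frac{i+1}\delta .
\]
Except in Section~\ref{pf:regret}, we assume $p_1\ge p_2\ge\cdots$. Put $u_i=\min\{p_i,1-p_i\}$. Both $u_i$ and $v_i$ are non-increasing in $i$, and $v_i\le u_i\le2v_i$. Let $M_i=N_i$ if $p_i\le1/2$, and $M_i=n-N_i$ otherwise. Then $M_i\sim\Bin(n,u_i)$ and $Z=\sup_i|M_i-nu_i|$.

Multinomial counts are negatively associated \citep{DR}. We use two consequences: $\P(N_j<k_j\text{ for all }j\in J)\le\prod_{j\in J}\P(N_j<k_j)$, and non-decreasing functions of distinct counts have non-positive covariance.

\subsection{Auxiliary Results}

\begin{lemma}\label{lem:psi}
The function $\psi$ is non-decreasing in both arguments, and:
\begin{enumerate}
\item $\sqrt{\lambda x}\le\psi(\lambda,x)\le\sqrt{\lambda x}+x/2$.
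\item $\psi(2\lambda,x)\le2\psi(\lambda,x)$ and $\psi(\lambda,2x)\le2\psi(\lambda,x)$.
\item If $0<\lambda/n\le u\le1/2$, $0\le\tau\le1/4$ and $n\tau\le\eps\psi(\lambda,x)$ with $\eps\le1$, then $n\kl(u+\tau\|u)\le6\eps x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\sqrt{x/\lambda}$. Monotonicity and (ii) hold because $\log(1+s)$ is increasing and concave, and vanishes at $0$. Part (i) follows from $2s/(2+s)\le\log(1+s)\le s$.

For (iii), note that $-\log(1-z)\le2\log(1+z)$ on $[0,1/2]$. Hence, for $0\le y\le\tau$,
\[
\frac d{dy}\kl(u+y\|u)=\log\Big(1+\frac yu\Big)-\log\Big(1-\frac y{1-u}\Big)\le3\log\Big(1+\frac yu\Big).
\]
So $n\kl(u+\tau\|u)\le3\eps\psi\log(1+\psi/\lambda)$, where $\psi=\psi(\lambda,x)$. By (i), $1+\psi/\lambda\le(1+s)^2$, which gives the claim.
\end{proof}

In the next two lemmas, $\delta\le1/4$ and $\eta=\delta/(12n)$, so that $\log(1/\eta)\lesssim L$. The first says that enlarging the oracle bound by one count leaves some probability to spare.

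\begin{lemma}\label{lem:shift}
For every $p$, $\P_p(Z>q_\delta(p)+1)\le\delta-4\eta$.
\end{lemma}

\begin{proof}
Let $q=q_\delta(p)$, $a=\P(Z>q+1)$ and $b=\P(Z>q)\le\delta$. Let $Z^{(k)}$ be the value of $Z$ after $X_k$ is resampled, so that $|Z-Z^{(k)}|\le1$. The Efron--Stein inequality, applied to the indicator of $\{Z>q+1\}$, gives
\[
a(1-a)\le\sum_{k=1}^n\P\big(Z>q+1\ge Z^{(k)}\big)\le\sum_{k=1}^n\P\big(q<Z^{(k)}\le q+1\big)=n(b-a).
\]
Since $1-a\ge3/4$, we get $a\le\delta/(1+\frac3{4n})\le\delta(1-\frac1{3n})$.
\end{proof}

\begin{lemma}\label{lem:coord}
There is an absolute constant $C_2$ such that for every $p$, with probability at least $1-\eta$, we have $|N_i-np_i|\le C_2(\sqrt{np_iL}+L)$ for all $i$.
\end{lemma}

\begin{proof}
Consider the symbols with $p_i\le\eta/n^2$. The probability that one of them appears twice is at most $\binom n2\eta/n^2\le\eta/2$. If none does, their deviations are at most $1$. There are at most $n^2/\eta$ other symbols, and Bernstein's inequality with a union bound handles them.
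\end{proof}

\subsection{A Proof for Theorem \ref{thm:oracle}}\label{pf:oracle}

\paragraph{Upper bound.}
Fix $i$ with $v_i>0$, and put $s=\sqrt{L_i/(nv_i)}$ and $\theta=\log(1+s)$. Bennett's bound on the moment generating function gives
\[
\log\E e^{\pm\theta(N_i-np_i)}\le nv_i(e^\theta-1-\theta)\le nv_is^2/2=L_i/2 .
\]
Since $\theta\,\psi(nv_i,L_i)=L_i$, Markov's inequality and a union bound yield
\[
\P(Z>3r_\delta)\le2\sum_ie^{-5L_i/2}=2\delta^{5/2}(\zeta(5/2)-1)\le\delta .
\]

\paragraph{The degenerate case.}
From now on $\delta\le1/4$. If $p_1^n\ge1-\delta$, then $Z=n(1-p_1)$ with probability at least $1-\delta>\delta$. Hence $q_\delta=n(1-p_1)$. In this case $n(1-p_1)\le-\log(1-\delta)\le2\delta$. As $v_i\le3(1-p_1)/(i+1)$, we have $nv_i\le6e^{-L_i}$, and therefore $r_\delta\lesssim1$.

\paragraph{Lower bound.}
Let $p_1^n<1-\delta$. We first show that $q_\delta\ge1/4$. If $np_2\le1/2$, then with probability $1-p_1^n>\delta$ some symbol $i\ge2$ appears, and then $Z\ge1/2$. If $np_2>1/2$, then $\P(N_2=0)\le e^{-1/2}$, and every other value of $N_2$ has probability at most $1/2$. So $\P(Z\ge1/4)\ge1-e^{-1/2}>\delta$.

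Next, the Berry--Esseen theorem gives $\P(|N_1-np_1|\ge\sigma)>1/4$ once $\sigma$ exceeds an absolute constant. Together, these facts give $q_\delta\gtrsim1+\sigma$.

Fix $i$, and let $w=\min\{n,\psi(nv_i,L_i)\}$. We must show that $q_\delta\gtrsim w$. If $L_i\le7$ or $w\le48$, then $w\lesssim1+\sigma$ by Lemma~\ref{lem:psi}(i), and we are done.

Otherwise, for $j\le i$, let $k_j=\lceil nu_j+w/48\rceil$, so that $k_j-nu_j\le w/24$. Lemma~\ref{lem:psi}(iii) gives $n\kl(k_j/n\|u_j)\le L_i/4$. A $\Bin(n,k_j/n)$ variable has median $k_j$. By data processing, $b_j=\P(M_j\ge k_j)$ therefore satisfies
\[
\tfrac12\log(1/b_j)-\log2\le L_i/4,\qquad\text{that is,}\qquad b_j\ge\tfrac14e^{-L_i/2}.
\]
Let $J=\{2,\ldots,i\}$ if $i\ge2$, and $J=\{1\}$ if $i=1$. Then $|J|\ge(i+1)/3$, and negative association gives
\[
\P(Z<w/48)\le\prod_{j\in J}(1-b_j)\le\exp\Big(-\frac\delta{12}e^{L_i/2}\Big)\le e^{-2\delta}<1-\delta .
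\]
Thus $q_\delta\ge w/48$, which completes the proof. \qed

\medskip
Lemma~\ref{lem:psi} gives $\sigma\le r_\delta$ and $r_{\delta/4}\le2r_\delta$. Combining the degenerate and non-degenerate cases, we obtain for every $p$ and $\delta\le1/4$ that
\begin{equation}\label{eq:conseq}
\sigma+\min\{n,r_\delta\}+q_{\delta/4}\lesssim q_\delta+1 .
\end{equation}

\subsection{A Proof for Theorem \ref{thm:emp}}\label{pf:emp}

Let $x=\log(4/\delta)$. If $x\ge n/100$, then $U_\delta=1$ is valid, so assume $x<n/100$. Write $M_i=\sum_kf_i(X_k)$, where $f_i$ is an indicator function. Let $\mathcal R=\E_\eps\sup_i|\sum_k\eps_kf_i(X_k)|$, where the $\eps_k$ are independent random signs. Each of the following fails with probability at most $e^{-x}=\delta/4$.
\begin{enumerate}
\item $Z\le\E Z+\sqrt{2x(\sigma^2+2\E Z)}+x/3$, by the inequality of \citet{Bousquet}.
\item $\E\mathcal R\le\mathcal R+\sqrt{2x\E\mathcal R}$, by the lower tail bound for conditional Rademacher averages \citep{BLM}.
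\item $nu_1\le M_1+\sqrt{2xnu_1}$, by the Chernoff bound.
\item $Z\le\sqrt n+\sqrt{nx/2}$, by McDiarmid's inequality. The right side is at most $n/4$.
\end{enumerate}
Suppose all four hold. Then (ii) gives $\E\mathcal R\le2\mathcal R+2x$, and (iii) gives $\sigma^2\le nu_1\le2M_1+2x$. By symmetrization, $\E Z\le2\E\mathcal R$. Hence (i) yields
\begin{equation}\label{eq:rad}
Z\le2\E Z+\sqrt{2x\sigma^2}+4x/3\le8\mathcal R+2\sqrt{xM_1}+12x .
\end{equation}

Let $g_i(m)=\min\{m,\sqrt{m\log(i+1)}\}$ and $W=\max_ig_i(M_{(i)})$, where $M_{(1)}\ge M_{(2)}\ge\cdots$ are the sorted values. The $i$th sum in $\mathcal R$, in this order, consists of $M_{(i)}$ random signs. If $M_{(i)}\le W$, its absolute value is at most $W$. Otherwise $M_{(i)}\log(i+1)\le W^2$, and by Hoeffding's inequality its absolute value exceeds $sW$ with probability at most $2(i+1)^{-s^2/2}$. Therefore
\[
\mathcal R\le W\Big(2+\sum_{k\ge2}\int_2^\infty2k^{-s^2/2}\,ds\Big)\le W\Big(2+\sum_{k\ge2}\frac1{k^2\log k}\Big)\le3W .
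\]
By (iv), every $M_i$ is at most $3n/4$, so $M_i\le4n\hat p_i(1-\hat p_i)$. Thus $W\le4\max_ig_i(n\hat v_i)$ and $M_1\le4n\hat v^*$. Substituting in \eqref{eq:rad} proves validity.

For \eqref{eq:Uupper}, note that $n\hat v_i\le nv_i+Z$, because both $t(1-t)$ and sorting are $1$-Lipschitz. Each $g_i$ is increasing and subadditive, so $g_i(n\hat v_i)\le\sqrt{nv_i\log(i+1)}+Z\le r_\delta+Z$. Similarly, $\sqrt{n\hat v^*x}\le\sigma\sqrt x+\sqrt{Zx}\lesssim r_\delta+Z+\ell$. Hence $nU_\delta\lesssim\min\{n,r_\delta\}+Z+\ell$, and \eqref{eq:conseq} finishes the proof. \qed

\subsection{A Proof for Theorem \ref{thm:boot}}\label{pf:boot}

We use two published results.
\begin{itemize}
\item \citet{KMT}: for each $n$, the empirical distribution function $F_n$ of $n$ uniform variables can be coupled with a Brownian bridge $\mathbb B$ so that, for all $y>0$,
\[
\P\Big(\sup_t|n(F_n(t)-t)-\sqrt n\,\mathbb B(t)|>C\log n+y\Big)\le Ce^{-cy}.
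\]
\item \citet[Theorem 1.3]{Agrawal}: on an alphabet of size $k$, $\E\exp(tnD(\hat p\|p))\le(1-t)^{-(k-1)}$ for $0\le t<1$.
\end{itemize}

\paragraph{Heavy symbols.}
Recall that $\eta=\delta/(12n)$. Let $\kappa\in(0,1]$ be an absolute constant, to be chosen below, and put
\[
\theta=\max\{L,\kappa\sigma^2/L\},\qquad H=\{i:np_i\ge\theta\}.
\]
Clearly $|H|\le n$. If $p_1\le1/2$, then $\sigma^2\ge np_1/2$, so $|H|\le n/\theta\le2L/(\kappa p_1)$. If $p_1>1/2$, then $\sigma^2\ge n(1-p_1)/2$, so $|H|\le1+2L/\kappa$. In both cases,
\begin{equation}\label{eq:H}
p_1^2|H|\le3L/\kappa .
\end{equation}

Given another distribution $p'$, merge all symbols outside $H$ into one. Let $a$ and $b$ be the unit vectors of square roots of the merged versions of $p$ and $p'$. Call $p'$ \emph{close} if
\begin{equation}\label{eq:close}
n|p_i'-p_i|\le C_2(\sqrt{np_iL}+L)\ \text{ for all }i,\qquad n\nrm{a-b}_2^2\le2|H|+2\log(1/\eta).
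\end{equation}
For $p'=\hat p$, the first condition fails with probability at most $\eta$, by Lemma~\ref{lem:coord}. So does the second, by Agrawal's bound with $t=1/2$, because $\nrm{a-b}_2^2$ is at most the relative entropy of the merged distributions. It thus suffices to prove that $|q_\delta(p')-q_\delta(p)|\lesssim L$ for each fixed close $p'$.

Let $Z_H$ and $Z_{H^c}$ be the maximal count deviations on $H$ and on its complement, for a sample from $p$. Let $Z_H'$ and $Z_{H^c}'$ be the same for a sample from $p'$.

\paragraph{Light symbols do not matter.}
For $i\notin H$, we have $np_i<\theta$ and $np_i'\le(1+2C_2)\theta$. Apply Lemma~\ref{lem:coord} to $p$ and to $p'$. Each of $Z_{H^c}$ and $Z_{H^c}'$ is then at most $C\sqrt{\theta L}\le C(L+\sqrt\kappa\,\sigma)$ with probability at least $1-\eta$, where $C$ does not depend on $\kappa$. By \eqref{eq:conseq}, we can fix $\kappa$ so that this is at most
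\[
B=\tfrac12q_\delta(p)+C_3L,
\]
with $C_3$ an absolute constant.

\paragraph{Coupling the heavy symbols.}
Let $\xi$ be a standard Gaussian vector indexed by the merged alphabet. For $i\in H$, put
\[
G_i=\sqrt n\big(a_i\xi_i-a_i^2\langle a,\xi\rangle\big),\qquad G_i'=\sqrt n\big(b_i\xi_i-b_i^2\langle b,\xi\rangle\big).
\]
The covariance of $G_i$ and $G_j$ is $n(p_i\mathbf 1_{i=j}-p_ip_j)$. So $G$ has the law of the increments of $\sqrt n\,\mathbb B$ over disjoint intervals of lengths $p_i$. The Koml\'os--Major--Tusn\'ady theorem therefore couples $(N_i-np_i)_{i\in H}$ with $G$ to within $CL$ in the sup norm, except with probability $\eta$. The same holds for $p'$ and $G'$.

It remains to compare $G$ with $G'$. We have
\[
G_i-G_i'=\sqrt n\Big((a_i-b_i)\xi_i-a_i^2\langle a-b,\xi\rangle-(a_i^2-b_i^2)\langle b,\xi\rangle\Big).
\]
This is a centered Gaussian with standard deviation at most $3\sqrt n|a_i-b_i|+p_1\sqrt n\nrm{a-b}_2$. Since $np_i\ge L$ on $H$, \eqref{eq:close} gives
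\[
\sqrt n|a_i-b_i|\le\frac{n|p_i-p_i'|}{\sqrt{np_i}}\le2C_2\sqrt L .
\]
By \eqref{eq:H} and \eqref{eq:close}, also $p_1^2n\nrm{a-b}_2^2\lesssim L$. The standard deviation is thus $O(\sqrt L)$. A union bound over at most $n$ indices gives $\max_{i\in H}|G_i-G_i'|\le CL$, except with probability $\eta$. Gluing the three couplings, we obtain a coupling with
\[
\P(|Z_H-Z_H'|>C_4L)\le3\eta
\]
for an absolute constant $C_4$.

\paragraph{Comparing the quantiles.}
Let $y=\max\{B,\,q_\delta(p')+1+C_4L\}$. By Lemma~\ref{lem:shift} applied to $p'$,
\[
\P_p(Z>y)\le\P(Z_{H^c}>B)+3\eta+\P(Z_H'>q_\delta(p')+1)\le4\eta+(\delta-4\eta)=\delta .
\]
So $q_\delta(p)\le y$. This means that either $q_\delta(p)\le2C_3L$ or $q_\delta(p)\le q_\delta(p')+1+C_4L$. Exchanging the two samples, with the same $B$, gives $q_\delta(p')\le\max\{B,\,q_\delta(p)+1+C_4L\}$. Together, these bounds give $|q_\delta(p')-q_\delta(p)|\lesssim L$. \qed

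\subsection{A Proof for Theorem \ref{thm:main}}\label{pf:main}

Write $q=q_\delta(p)$. By \eqref{eq:conseq}, we can choose $C_1\ge C_0+1$ so that $q<3C_0L$ implies $q_{\delta/4}(p)\le C_1L$. Let $E$ be the event $|q_\delta(\hat p)-q|\le C_0L$, which fails with probability at most $2\eta=\delta/(6n)$.

Suppose $q\ge3C_0L$. By Lemma~\ref{lem:shift}, with probability at least $1-\delta$, both $E$ and $Z\le q+1$ hold. Then $T_\delta$ is given by its first branch, and
\[
Z\le q+1\le nT_\delta\le q+(C_0+C_1)L .
\]
Since $L\lesssim q$ and $L=\log n+\ell$, we have $L\lesssim\min\{q,\log n\}+\ell$. This proves \eqref{eq:main}.

Suppose $q<3C_0L$. With probability at least $1-\delta$, the three events $E$, $Z\le q_{\delta/4}(p)$ and $Z\le nU_{\delta/4}$ all hold. If the first branch is used, then $Z\le C_1L\le nT_\delta$. In that case $E$ also forces $q\ge C_0L$, so $nT_\delta\lesssim q$. If the second branch is used, then $Z\le nT_\delta\lesssim q+\ell$, by \eqref{eq:Uupper} and \eqref{eq:conseq}. Finally, $q+\ell\lesssim\min\{q,\log n\}+\ell$, because $q<3C_0L$. \qed

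\subsection{A Proof for Theorem \ref{thm:regret}}\label{pf:regret}

Let $t=\min\{ns,(\log n)/100\}$, and let $C_5\ge1000$ be a large absolute constant. It suffices to find $p$ with $q_\delta(p)\le t$ such that $nT\ge q_\delta(p)+c\min\{n,t+\ell\}$ with probability at least $1/2$.

Suppose first that $t\le C_5\ell$, and put $\tau=\min\{1/2,\ell/(2n)\}$. Under $(1-\tau,\tau)$, the sample $(1,\ldots,1)$ has probability $(1-\tau)^n>e^{-2n\tau}\ge\delta$, and its error is $\tau$. Validity forces $T(1,\ldots,1)\ge\tau$. So the point mass at $1$, whose oracle bound is $0$, is the required $p$.

Now let $t>C_5\ell$. Then $t$ is large, $n\ge e^{100t}$ and $\delta\ge e^{-0.001t}$. Below, $o(1)$ refers to $t\to\infty$, uniformly in such $n$ and $\delta$.

\paragraph{Two priors.}
Put
\[
K=\lceil e^{38.9t}\rceil,\quad\beta=\frac{e^{0.38t}}K,\quad\gamma=\frac{e^{4.12t}}K,\qquad a=e^{-40}t,\quad b=t,\quad h=e^{-5}t .
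\]
Draw $\lambda_1,\ldots,\lambda_K$ independently. Set $p_j=\lambda_j/n$ for $j\le K$, and spread the remaining mass uniformly over $n^3$ further symbols. Under the prior $\pi_0$, each $\lambda_j$ equals $b$ with probability $\beta$, and $a$ otherwise. Under $\pi_1$, it equals $h$ with probability $\gamma$, and is otherwise drawn as under $\pi_0$. Let $\P_0$ and $\P_1$ be the resulting joint laws of $(p,X^n)$.

Write $I(\lambda,y)=y\log(y/\lambda)-y+\lambda$. A binomial with mean $\lambda\le y$ is at least $y$ with probability at most $e^{-I(\lambda,y)}$.

\paragraph{The error is at most $t$ under $\pi_0$.}
No downward deviation exceeds $t$. We have $I(a,t)\ge39t$ and $I(b,2t)=(2\log2-1)t\ge0.386t$. The probability that one of the $n^3$ further symbols appears twice is at most $1/n$. Hence
\[
\P_0(Z>t)\le Ke^{-39t}+K\beta e^{-0.386t}+1/n\le4e^{-0.006t}.
\]
By Markov's inequality,
\begin{equation}\label{eq:prior}
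\pi_0(q_\delta(p)>t)\le4e^{-0.006t}/\delta=o(1).
\end{equation}

\paragraph{Poisson approximation.}
Fix the $\lambda_j$, and let $\Lambda=\sum_j\lambda_j\le Kt$. The total $N_1+\cdots+N_K$ is $\Bin(n,\Lambda/n)$. By Le Cam's inequality, it is within $\Lambda^2/n=o(1)$ of a Poisson variable in total variation. Conditioning on the total shows that $(N_1,\ldots,N_K)$ is equally close to a vector of independent Poisson variables with means $\lambda_j$. Let $P_\lambda$ denote the Poisson mass function.

\paragraph{The error exceeds $1.01t$ under $\pi_1$.}
Let $y=\lceil1.02t\rceil$, so that $y-h>1.01t$. In the Poisson model, the events $\{\lambda_j=h,\,N_j=y\}$ are independent, and each has probability $\gamma P_h(y)$. Since $I(h,1.02t)\le4.11t$, Stirling's formula gives $K\gamma P_h(y)\ge e^{(0.01-o(1))t}\to\infty$. Therefore
\begin{equation}\label{eq:alt}
\P_1(Z>1.01t)=1-o(1).
\end{equation}

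\paragraph{The priors are indistinguishable.}
Given $(N_1,\ldots,N_K)$, the law of $X^n$ does not depend on the $\lambda_j$. It therefore suffices to compare these counts. In the Poisson model they are i.i.d., with respective laws
\[
m_0=(1-\beta)P_a+\beta P_b,\qquad m_1=(1-\gamma)m_0+\gamma P_h .
\]
Using $m_0\ge((1-\beta)P_a)^{1/4}(\beta P_b)^{3/4}$, we get
\begin{align*}
K\chi^2(m_1\|m_0)&\le K\gamma^2\sum_{k\ge0}\frac{P_h(k)^2}{m_0(k)}
\le2K\gamma^2\beta^{-3/4}\sum_{k\ge0}\frac{P_h(k)^2}{P_a(k)^{1/4}P_b(k)^{3/4}}\\
&=2K\gamma^2\beta^{-3/4}\exp\Big(-2h+\frac a4+\frac{3b}4+\frac{h^2}{a^{1/4}b^{3/4}}\Big).
\end{align*}
Here $h^2/(a^{1/4}b^{3/4})=t$ and $a/4\le2h$, so the exponential is at most $e^{1.75t}$. Also $K\gamma^2\beta^{-3/4}=K^{-1/4}e^{7.955t}\le e^{-1.77t}$. Thus $K\chi^2(m_1\|m_0)\le2e^{-0.02t}$, and
\[
\chi^2(m_1^{\otimes K}\|m_0^{\otimes K})\le\exp(2e^{-0.02t})-1=o(1).
\]
So the laws of $X^n$ under $\P_0$ and $\P_1$ are within $o(1)$ in total variation.

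Validity and \eqref{eq:alt} give $\P_1(nT\ge1.01t)\ge3/4-o(1)$. The same bound then holds under $\P_0$. By \eqref{eq:prior}, if $C_5$ is large enough, some $p$ in the support of $\pi_0$ has both $q_\delta(p)\le t$ and $\P_p(nT\ge1.01t)\ge1/2$. Since $0.01t\gtrsim t+\ell$, this is the required $p$. \qed

\subsection{A Proof for Theorem \ref{thm:any}}\label{pf:any}

Let $p^{j,s}$ be the distribution obtained by raising $p_j$ by $s$ and scaling down the other masses proportionally. Then $\nrm{p^{j,s}-p}_\infty=s$. The relative entropy between $p$ and $p^{j,s}$, in either direction, equals the binary one for symbol $j$.

\begin{lemma}\label{lem:test}
For every event $E$ with $\P_p(E)\ge1/2$, there is a $p'\in\mathcal N(p)$ with $\nrm{p'-p}_\infty\ge2c\rho$ and $\P_{p'}(E)>\delta$.
\end{lemma}

\begin{proof}
Let $i_0$ be a large absolute constant, and let $\eps=1/200$. If $i<i_0$ or $\log(i+1)\le\ell$, then $\psi(nv_i,L_i)\lesssim\sigma\sqrt\ell+\ell$. Otherwise $\psi(nv_i,L_i)\le2\psi(nv_i,\log(i+1))$. So at least one of the following two cases applies. In each, the shift $s$ chosen below satisfies $\rho\lesssim s\le\rho$.

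\emph{Case 1: $n\rho\lesssim\sigma\sqrt\ell+\ell$.}
If $\sigma^2\ge\ell$, take $p'=p^{1,s}$ with $s=\eps\sigma\sqrt\ell/n\le\eps v^*$. Then
\[
D(p\|p')\le\frac{s^2}{(p_1+s)(1-p_1-s)}\le\frac{2s^2}{v^*}=\frac{2\eps^2\ell}n .
\]
If $\sigma^2<\ell$, take $p'=p^{2,s}$ with $s=\eps\min\{1,\ell/n\}$. Then $p'\ge(1-2s)p$ coordinatewise, so $D(p\|p')\le4s$. Either way, $nD(p\|p')\le\ell/50$. If $\P_{p'}(E)\le\delta$ held, data processing would give the contradiction
\[
nD(p\|p')\ge\kl(1/2\|\delta)=\frac12\log\frac1{4\delta(1-\delta)}\ge\frac\ell{10}.
\]
The last step uses $4\delta^{4/5}(1-\delta)\le1$ for $\delta\le1/4$.

\emph{Case 2: $n\rho\lesssim\psi(nv_i,\log(i+1))$ for some $i\ge i_0$.}
Let $s=\eps\min\{1,\psi(nv_i,\log(i+1))/n\}$ and $m=i-1$. For $j=2,\ldots,i$, let $\P_j$ be the law of the sample under $p^{j,s}$, and let $\mathcal L_j=d\P_j/d\P_p$. This ratio is an increasing function of $N_j$.

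By Lemma~\ref{lem:psi}(iii), $\E_j\log\mathcal L_j\le6\eps\log(i+1)$. The negative part of $\log\mathcal L_j$ has $\P_j$-mean at most $1$, since $z\log(1/z)\le1$. For $i_0$ large, Markov's inequality therefore gives
\[
\P_j(\mathcal L_j>\sqrt m)\le\frac{6\eps\log(i+1)+1}{\frac12\log m}\le\frac18 .
\]
Put $Y_j=\min\{\mathcal L_j,\sqrt m\}$ and $\bar Y=m^{-1}\sum_jY_j$. Then $\E_pY_j\ge7/8$ and $\E_pY_j^2\le\sqrt m$. By negative association, $\bar Y$ has variance at most $m^{-1/2}$ under $\P_p$. Hence
\[
\frac1m\sum_j\P_j(E)\ge\E_p[\bar Y\mathbf 1_E]\ge\frac78\cdot\frac12-m^{-1/4}>\frac14\ge\delta,
\]
and some $p^{j,s}$ has the required property.
\end{proof}

For part (i), let $E=\{\nrm{p-\tilde p}_\infty\le T<c\rho\}$. On $E$, the ball of radius $T$ around $\tilde p$ misses every $p'$ with $\nrm{p'-p}_\infty\ge2c\rho$. So $\P_{p'}(E)\le\delta$ for all such $p'\in\mathcal N(p)$, and Lemma~\ref{lem:test} forces $\P_p(E)<1/2$. Thus $\P_p(T<c\rho)<1/2+\delta\le3/4$.

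For part (ii), let $E=\{\nrm{p-\tilde p}_\infty<c\rho\}$. If $\P_p(E)<1/2$, take $p'=p$. Otherwise take $p'$ from Lemma~\ref{lem:test}, and note that $\nrm{p'-\tilde p}_\infty>c\rho$ on $E$.

Finally, let $p'\in\mathcal N(p)$. For $i\le2$, we have $v_i(p')\le v^*+\rho$. For $i\ge3$, the $i$th largest mass of $p'$ is at most $p_{i-1}\le2v_{i-1}$. Lemma~\ref{lem:psi} then gives $r_\delta(p')\lesssim r_\delta(p)+n\rho+\ell$. By Theorem~\ref{thm:oracle}, $Q_\delta(p')\le\min\{1,3R_\delta(p')\}\lesssim\rho$. \qed

\end{document}
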